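# The sharp threshold for strong instability of NLS ground states with attractive delta and inverse-power potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the mass-supercritical NLS with an attractive delta potential, we prove that every unstable standing wave is strongly unstable, including the degenerate wave of maximal mass. This solves an open problem of Ohta–Yamaguchi and Fukaya–Ohta. The proof is an exact virial identity whose weight is built from the ground-state branch. It also gives the optimal energy criterion for blow-up. For attractive inverse-power potentials we prove the same alternative between stability and strong instability at all frequencies, in every dimension and for every admissible power of the potential, when the nonlinearity is slightly supercritical. An example shows that the alternative fails for general attractive potentials.

## 1. Introduction

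Consider
$$
i\partial_tu=-\Delta u-\gamma Vu-|u|^{p-1}u,\qquad x\in\mathbb R^N,\quad \gamma>0, \tag{1.1}
$$
in two cases:

- **(D)** $N=1$, $V=\delta$, and $p>5$.
- **(I)** $V=|x|^{-\alpha}$ with $0<\alpha<\min\{2,N\}$, and $p_c:=1+\frac4N<p<1+\frac4{(N-2)_+}$.

Put $\sigma=(p-1)/2$ and
$$
M(u)=\|u\|_2^2,\quad T(u)=\|\nabla u\|_2^2,\quad G(u)=\int V|u|^2,\quad P(u)=\|u\|_{p+1}^{p+1},
$$
$$
E=\tfrac12T-\tfrac\gamma2G-\tfrac1{p+1}P,\qquad S_\omega=E+\tfrac\omega2M,\qquad \Sigma=\{u\in H^1:\ xu\in L^2\}.
$$
Let $-\omega_0$ be the lowest eigenvalue of $-\Delta-\gamma V$. For $\omega>\omega_0$ there is a unique positive ground state $\phi_\omega$ of $S_\omega$ [7, 5]. Write
$$
m(\omega)=M(\phi_\omega),\qquad d(\omega)=S_\omega(\phi_\omega).
$$

The wave $e^{i\omega t}\phi_\omega$ is *stable* if solutions starting close to $\phi_\omega$ in $H^1$ are global and stay close to its phase orbit. It is *strongly unstable* if every $H^1$-neighbourhood of $\phi_\omega$ contains data whose solutions blow up in finite time.

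### Previous results

Without a potential, all these ground states are strongly unstable, by Berestycki and Cazenave [2]. With a potential, the theory of Grillakis, Shatah and Strauss [9] gives stability when $m'(\omega)>0$ and instability when $m'(\omega)<0$. That theory is local and does not give blow-up.

In case (D), Fukuizumi, Ohta and Ozawa [7] found a frequency $\omega_*$ with the following properties. On $(\omega_0,\omega_*)$ one has $m'>0$ and the wave is stable. On $(\omega_*,\infty)$ one has $m'<0$ and the wave is unstable. Ohta [15] proved instability at $\omega_*$.

Ohta and Yamaguchi [16] proved strong instability in case (D) when $E(\phi_\omega)>0$. The best result I know, in both cases, is due to Fukaya and Ohta [6]. They prove strong instability if
$$
\partial_\lambda^2S_\omega(\phi_\omega^\lambda)\big|_{\lambda=1}\le0,\qquad v^\lambda(x):=\lambda^{N/2}v(\lambda x). \tag{1.2}
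$$
In case (D) this condition misses an interval of unstable frequencies beginning at $\omega_*$. Whether those waves are strongly unstable is left open in [16, §4] and stated as an open problem in [6, §1].

In case (I), even orbital stability at intermediate frequencies was left open in [5]. A single stability threshold was conjectured from numerics in [17].

### New results

Define
$$
\mathcal K_\omega^\pm=\{u\in H^1:\ S_\omega(u)<d(\omega),\ \ \pm(P(u)-P(\phi_\omega))>0\}.
$$
Unless stated otherwise, "blows up" means in finite time in both time directions.

**Theorem 1.** *In case (D), let $\omega\ge\omega_*$. Every solution with $u_0\in\Sigma\cap\mathcal K^+_\omega$ and $M(u_0)\ge m(\omega)$ blows up. In particular, the solution with data $\lambda\phi_\omega$ blows up for every $\lambda>1$.*

*Hence $e^{i\omega t}\phi_\omega$ is stable for $\omega<\omega_*$ and strongly unstable for $\omega\ge\omega_*$.*

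**Theorem 2.** *In case (D), let $E_*=E(\phi_{\omega_*})=\min_\omega E(\phi_\omega)<0$, and let $u_0\in\Sigma$.*

*(a) If $E(u_0)<E_*$, the solution blows up. If $E(u_0)=E_*$, then either $u_0=e^{i\vartheta}\phi_{\omega_*}$ or the solution blows up in at least one time direction.*

*(b) If $0<M(u_0)\le m(\omega_*)$, define $\omega\ge\omega_*$ by $m(\omega)=M(u_0)$. Suppose $E(u_0)<E(\phi_\omega)$. Then the solution is global and bounded in $H^1$ if $P(u_0)<P(\phi_\omega)$, and it blows up otherwise.*

Part (a) is the optimal form of Glassey's negative-energy criterion [8] for this equation, with no condition on the mass. A threshold of the same type occurs for a concentrated nonlinearity in the plane [1].

Dichotomies like (b) are known without a potential [10], for a repulsive delta potential [11], and at small mass for attractive potentials in $\mathbb R^3$ [14]. Part (b) covers every mass at which a standing wave exists.

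**Theorem 3.** *Let $N\ge1$ and $0<\alpha<\min\{2,N\}$. There is $p_1=p_1(N,\alpha)>p_c$ such that the following holds in case (I) for all $p\in(p_c,p_1)$ and $\gamma>0$. There is $\omega_*\in(\omega_0,\infty)$ such that:*

*(a) For $\omega_0<\omega<\omega_*$, we have $m'(\omega)>0$ and the wave is stable.*

*(b) For $\omega\ge\omega_*$, we have $m'(\omega)\le0$, and every solution with radial $u_0\in\Sigma\cap\mathcal K_\omega^+$ and $M(u_0)\ge m(\omega)$ blows up. This includes $u_0=\lambda\phi_\omega$ for every $\lambda>1$, so the wave is strongly unstable.*

For $N=1$, radial means even. Case (I) with $p\ge p_1$ is not settled here. The next result shows that any such theorem must use the particular potential.

**Proposition 4.** *Let $N=3$ and $V=e^{-|x|^2}$. There are $\gamma>0$, $p\in(7/3,5)$ and an unstable ground state of (1.1) that is not strongly unstable.*

### The method

The classical virial identity comes from dilations. When (1.2) fails, a small dilation of $\phi_\omega$ raises the energy. We replace the generator of dilations by a skew-symmetric operator that sends $\phi_\omega$ to the tangent of the normalized branch $\phi_\omega/\|\phi_\omega\|_2$.

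Local instability theory [9, 15] builds Lyapunov functionals from such directions near the wave. The new point is that our functionals are monotone on a whole invariant region, up to the blow-up time.

## 2. Preliminaries

Equation (1.1) is locally well posed in $H^1$ and conserves $M$ and $E$. Data in $\Sigma$ give solutions that are continuous in $\Sigma$, and
$$
\frac{d^2}{dt^2}\|xu\|_2^2=8Q(u),\qquad Q=T-\frac{\alpha\gamma}2G-\frac{N\sigma}{p+1}P. \tag{2.1}
$$
Here $\alpha=1$ in case (D). See [3, 6] for (I), and [7] and [13, Proposition 6] for (D).

The ground state minimizes $S_\omega$ on the Nehari manifold [6, 7]. Equivalently, it minimizes
$$
(T+\omega M-\gamma G)/P^{2/(p+1)}. \tag{2.2}
$$
Hence $P(v)=P(\phi_\omega)$ implies $S_\omega(v)\ge d(\omega)$. As in [6], it follows that the open sets $\mathcal K_\omega^\pm$ are invariant and that their union is $\{S_\omega<d(\omega)\}$.

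The set $\mathcal K^-_\omega$ is bounded in $H^1$, so solutions in it are global. Also $\lambda\phi_\omega\in\Sigma\cap\mathcal K_\omega^+$ for all $\lambda>1$.

Finally, $d=\frac{\sigma}{p+1}P(\phi_\omega)$ and $d'=m/2$. So $P(\phi_\omega)$ is strictly increasing in $\omega$, and
$$
\frac{d}{d\omega}E(\phi_\omega)=-\frac\omega2m'(\omega),\qquad 
S_\omega(\phi_{\tilde\omega})-d(\omega)=\frac12\int_\omega^{\tilde\omega}\big(m(t)-m(\tilde\omega)\big)\,dt. \tag{2.3}
$$

## 3. The delta potential

### 3.1 A weighted virial identity

**Lemma 3.1.** *Let $X\in C^1(\mathbb R)$ satisfy $X(0)=0$ and $X-x\in W^{2,\infty}$. Put $a(x)=\int_0^xX$. Every solution with data in $\Sigma$ satisfies*
$$
\frac{d^2}{dt^2}\int a|u|^2=4Q_X(u),
$$
*where*
$$
Q_X(u)=\int X'|u'|^2+\frac14\int X''(|u|^2)'-\frac\gamma2X'(0)|u(0)|^2-\frac\sigma{p+1}\int X'|u|^{p+1}.
$$

*Proof.* Local conservation of mass gives $\frac d{dt}\int a|u|^2=2\operatorname{Im}\int X\bar uu'$. Put $Y=X-x$. By (2.1), it suffices to prove
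$$
\frac d{dt}\operatorname{Im}\int Y\bar uu'=2Q_Y(u). \tag{3.1}
$$
Both functionals are continuous on $H^1$. By density and continuous dependence, we may therefore assume $u_0\in D(H)$, where $H=-\partial_x^2-\gamma\delta$.

On compact time intervals $u$ is bounded in $L^\infty$. Duhamel's formula and Gronwall's inequality give
$$
\|u(t+s)-u(t)\|_2\le C\|u(s)-u_0\|_2\le C'|s|.
$$
Thus $u_t$ and $Hu$ lie in $L^\infty_{\rm loc}L^2$. The operator $Y\partial_x+\frac12Y'$ is skew-symmetric. So $\operatorname{Im}\int Y\bar uu'$ is locally Lipschitz in time, with derivative
$$
2\operatorname{Re}\int\overline{(Hu-|u|^{p-1}u)}\,\big(Yu'+\tfrac12Y'u\big).
$$

Since $Y(0)=0$, integration by parts on each half-line gives $\operatorname{Re}\int\overline{Hu}\,Yu'=\frac12\int Y'|u'|^2$. Since $Y'u\in H^1$, the quadratic form of $H$ gives
$$
\tfrac12\operatorname{Re}\int\overline{Hu}\,Y'u=\tfrac12\int Y'|u'|^2+\tfrac14\int Y''(|u|^2)'-\tfrac\gamma2Y'(0)|u(0)|^2 .
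$$
The nonlinear term contributes $-(\frac12-\frac1{p+1})\int Y'|u|^{p+1}$. This proves (3.1). ∎

### 3.2 The weight

Fix $\omega>\omega_0=\gamma^2/4$ and write $\phi=\phi_\omega$. Explicitly,
$$
\phi(x)=\omega^{\frac1{2\sigma}}U(\sqrt\omega|x|+\ell),\qquad U(x)=\big((\sigma+1)\operatorname{sech}^2\sigma x\big)^{\frac1{2\sigma}},\qquad \tanh\sigma\ell=\xi:=\frac\gamma{2\sqrt\omega}.
$$
On $[0,\infty)$ define
$$
y=-\frac{\phi'}\phi=\sqrt\omega\tanh\big(\sigma(\sqrt\omega x+\ell)\big),\qquad q=\omega-y^2,
$$
$$
h(x)=\frac1{\phi(x)^2}\int_x^\infty\phi^2,\qquad A=1-2yh .
$$
Then $y(0)=\gamma/2$ and $\phi^{2\sigma}=(\sigma+1)q$. Differentiation gives
$$
y'=\sigma q,\qquad q'=-2\sigma yq,\qquad h'=-A,\qquad A'=2yA-2\sigma qh. \tag{3.2}
$$
Since $y$ is positive and strictly increasing,
$$
2y(x)\int_x^\infty\phi^2<\int_x^\infty2y\phi^2=\phi(x)^2 .
$$
Therefore
$$
0<A<1. \tag{3.3}
$$
In particular $h$ and $A'$ are bounded. Extend $A$ evenly to $\mathbb R$ and set
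$$
\kappa=\frac{y(0)}{\sigma q(0)h(0)}>0,\qquad \theta=\sigma(1-\kappa)-2,\qquad X(x)=\int_0^x(1-\kappa A).
$$
We have $X-x=\kappa\operatorname{sgn}(x)\,(h(|x|)-h(0))$, so Lemma 3.1 applies to $X$.

The constant $\theta$ measures the slope of the mass. Indeed,
$$
m=2\omega^{\frac1\sigma-\frac12}\int_\ell^\infty U^2,\qquad 2\omega\frac{d\ell}{d\omega}=-\frac{\xi}{\sigma(1-\xi^2)},\qquad \sqrt\omega\,h(0)=\frac1{U(\ell)^2}\int_\ell^\infty U^2 .
$$
These give $2\omega m'/m=2/\sigma-1+\kappa$, that is,
$$
\theta=-2\sigma\omega\,\frac{m'(\omega)}{m(\omega)}. \tag{3.4}
$$

The field $X$ was found by solving $X\phi'+\frac12X'\phi=2\omega\sqrt m\,\partial_\omega(\phi_\omega/\sqrt m)$. We will not need this fact.

### 3.3 The key identity

For $u\in H^1(\mathbb R)$ put
$$
\mathcal R(u)=\int A\Big|u'-\frac{\phi'}{\phi}u\Big|^2+\frac\sigma{p+1}\int(1-A)\Big(|u|^{2\sigma+2}-(\sigma+1)\phi^{2\sigma}|u|^2+\sigma\phi^{2\sigma+2}\Big).
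$$
The last bracket is the convex function $\rho\mapsto\rho^{\sigma+1}$ minus its tangent line at $\phi^2$, evaluated at $\rho=|u|^2$. By (3.3), $\mathcal R(u)\ge0$. Equality holds exactly when $u=e^{i\vartheta}\phi$.

**Proposition 3.2.** *For every $u\in H^1(\mathbb R)$,*
$$
\boxed{\,Q_X(u)=2\big(E(u)-E(\phi)\big)-\frac{\theta}{p+1}\big(P(u)-P(\phi)\big)-\kappa\,\mathcal R(u).\,} \tag{3.5}
$$

*Proof.* Let $\rho=|u|^2$. We have $1-X'=\kappa A$ and $\sigma X'-2=\theta+\sigma\kappa(1-A)$. Hence
$$
\begin{aligned}
2E(u)-Q_X(u)-\frac{\theta P(u)}{p+1}={}&\kappa\int\Big(A|u'|^2+\frac14A'\rho'\Big)+\frac{\kappa\sigma}{p+1}\int(1-A)\rho^{\sigma+1}\\
&-\frac\gamma2\big(1+\kappa A(0)\big)\rho(0).
\end{aligned} \tag{3.6}
$$

On $(0,\infty)$ let
$$
W=\tfrac14A'-yA=-\tfrac12(\sigma qh+yA).
$$
By (3.2),
$$
W'=\sigma(\sigma+1)yqh-y^2A=\frac\sigma2(1-A)\phi^{2\sigma}-y^2A .
$$
Since $|u'+yu|^2=|u'|^2+y\rho'+y^2\rho$, we obtain
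$$
A|u'|^2+\frac14A'\rho'=A|u'+yu|^2-\frac\sigma2(1-A)\phi^{2\sigma}\rho+(W\rho)'\qquad(x>0).
$$

Integrate this over $(0,\infty)$, once for $u(x)$ and once for $u(-x)$, and insert the sum in (3.6). By the definition of $\kappa$, the two boundary terms contribute
$$
-2\kappa W(0)\rho(0)=\big(\kappa\sigma q(0)h(0)+\kappa y(0)A(0)\big)\rho(0)=\frac\gamma2\big(1+\kappa A(0)\big)\rho(0).
$$
This cancels the last term of (3.6). Since $\frac\sigma2=\frac{\sigma(\sigma+1)}{p+1}$, what remains is
$$
2E(u)-Q_X(u)-\frac{\theta P(u)}{p+1}=\kappa\mathcal R(u)+C,
$$
with $C$ independent of $u$.

To find $C$, take $u=\phi$. Then $\mathcal R(\phi)=0$. Also $Q_X(\phi)=0$, by Lemma 3.1 applied to $e^{i\omega t}\phi$. This gives (3.5). ∎

### 3.4 Proofs of Theorems 1 and 2

Let $\omega\ge\omega_*$. By (3.4), $\theta\ge0$. Thus $\kappa<1$, so $X'>0$ and $a\ge0$. Put $I(t)=\int a|u(t)|^2\ge0$.

*Proof of Theorem 1.* The hypotheses $S_\omega(u_0)<d(\omega)$ and $M(u_0)\ge m(\omega)$ imply $E(u_0)<E(\phi)$. Invariance of $\mathcal K_\omega^+$ gives $P(u(t))>P(\phi)$. By Lemma 3.1 and (3.5),
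$$
I''(t)\le8\big(E(u_0)-E(\phi)\big)<0
$$
throughout the lifespan. Since $I\ge0$, the lifespan is bounded. Stability for $\omega<\omega_*$ is proved in [7]. ∎

*Proof of Theorem 2.* By (2.3), $E(\phi_\omega)$ is smallest at $\omega_*$. The minimum is negative because $E(\phi_\omega)\to0$ as $\omega\downarrow\omega_0$.

At $\omega=\omega_*$ we have $\theta=0$. So every solution with data in $\Sigma$ satisfies
$$
I''(t)=8\big(E(u_0)-E_*\big)-4\kappa\mathcal R(u(t)).
$$
If $E(u_0)<E_*$, the lifespan is bounded. If $E(u_0)=E_*$ and the solution exists on all of $\mathbb R$, then $I$ is nonnegative and concave, hence constant. Then $\mathcal R(u_0)=0$, which proves (a).

The function $m$ maps $[\omega_*,\infty)$ bijectively onto $(0,m(\omega_*)]$. The data in (b) lie in $\mathcal K_\omega^-\cup\mathcal K_\omega^+$. So (b) follows from Section 2 and Theorem 1. ∎

## 4. Inverse-power potentials

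In this case we correct the virial by an operator of rank two. Throughout, $\langle u,v\rangle=\operatorname{Re}\int u\bar v$, and $r=|x|$.

### 4.1 The ground-state branch

Put
$$
b=1-\frac\alpha2,\qquad s=\frac N2-\frac1\sigma,\qquad \nu=\gamma\omega^{-b}.
$$
Note that $s\downarrow0$ as $p\downarrow p_c$. The scaling $u\mapsto\omega^{-1/(2\sigma)}u(t/\omega,x/\sqrt\omega)$ replaces $(\omega,\gamma)$ by $(1,\nu)$. It sends $\phi_\omega$ to the positive radial solution $\varphi=\varphi_{p,\nu}$ of
$$
-\Delta\varphi+\varphi-\nu r^{-\alpha}\varphi=\varphi^p .
$$
The range $\omega>\omega_0$ becomes $0<\nu<\nu_0$, where $\nu_0=\inf (T+M)/G$.

In Sections 4.1–4.3, $E$, $S$, $Q$ and $\mathcal K^+$ refer to frequency $1$ and coupling $\nu$. Fix an energy-subcritical $\bar p>p_c$. We allow $p\in[p_c,\bar p]$ and $\nu\in[0,\nu_0)$, and write $R=\varphi_{p_c,0}$.

We use the following results. They are due to Fukaya [5] for $\nu>0$, and to Kwong [12] and Weinstein [19] for $\nu=0$.

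- The positive radial $H^1$ solution is unique and strictly decreasing.
- The operator $L=-\Delta+1-\nu r^{-\alpha}-p\varphi^{p-1}$ has no radial kernel. For $\nu>0$ it has no kernel at all.

Since $\varphi$ minimizes (2.2), $L$ has exactly one negative eigenvalue.

Apply the implicit function theorem in $H^1_{\rm rad}$ to the equation with nonlinearity $v_+^p$. The resulting solutions are positive, so by uniqueness they are the ground states. Hence the ground state is $C^1$ in the frequency and the coupling. Moreover $\varphi$ and $\chi:=\partial_\nu\varphi$ are continuous in $(p,\nu)$ with values in $H^1$.

Let $\Lambda=x\cdot\nabla+N/2$. The equation, and its derivatives in $\nu$ and under scaling, give
$$
L\varphi=-2\sigma\varphi^p,\qquad L\chi=r^{-\alpha}\varphi,\qquad L(\Lambda\varphi-s\varphi)=-2\varphi+2b\nu r^{-\alpha}\varphi. \tag{4.1}
$$
Define
$$
k=-\frac{2\langle\chi,\varphi\rangle}{M(\varphi)},\qquad \mu=s-b\nu k .
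$$
Since $m(\omega)=\omega^{-s}M(\varphi)$,
$$
\mu=-\omega\, m'(\omega)/m(\omega). \tag{4.2}
$$
At $(p,\nu)=(p_c,0)$, (4.1) gives $-2\langle\chi,R\rangle=\langle r^{-\alpha}R,\Lambda R\rangle=\frac\alpha2G(R)$. So the value of $k$ there is
$$
k_0=\frac{\alpha G(R)}{2M(R)}>0. \tag{4.3}
$$

Splitting the integral into small, intermediate and large $r$ shows that, for every $\varepsilon>0$,
$$
G(u)\le\varepsilon\|u\|_{H^1}^2+C_\varepsilon\|u\|_{p+1}^2, \tag{4.4}
$$
uniformly in $p\in[p_c,\bar p]$.

**Lemma 4.1.** *Let $\varepsilon,\tau\in(0,1)$. Uniformly in $p\in[p_c,\bar p]$,*
$$
\varphi\le C_\varepsilon e^{-(1-\varepsilon)r}\quad(0\le\nu<\nu_0),\qquad |\chi|\le C_\tau\varphi^{1-\tau}\quad(0\le\nu\le\nu_0/2).
$$

*Proof.* The minimum of (2.2) equals $P(\varphi)^{(p-1)/(p+1)}$ and decreases with $\nu$. So $P(\varphi)$ is uniformly bounded. The identity $T+M-\nu G=P$ for $\varphi$ and (4.4) then bound $\varphi$ in $H^1$.

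The subcritical elliptic bootstrap bounds $\varphi$ in $L^\infty$, because $r^{-\alpha}\in L^q_{\rm loc}$ for some $q>\max\{1,N/2\}$. Monotonicity gives $\varphi\le Cr^{-N/2}$. Hence $\nu r^{-\alpha}+p\varphi^{p-1}\le\varepsilon$ outside a fixed ball. Since
$$
(-\Delta+1-\varepsilon)e^{-(1-\varepsilon)r}\ge\varepsilon(1-\varepsilon)e^{-(1-\varepsilon)r},
$$
the comparison principle gives the bound on $\varphi$.

For $\nu\le\nu_0/2$, continuity bounds $\chi$ in $H^1$. The same regularity and comparison arguments, applied to $L\chi=r^{-\alpha}\varphi$, give $|\chi|\le C_\varepsilon e^{-(1-\varepsilon)r}$. In this range $\int_{r<1}\varphi^p\ge c>0$, so
$$
\varphi\ge(1-\Delta)^{-1}\varphi^p\ge c_\varepsilon e^{-(1+\varepsilon)r}.
$$
Now choose $\varepsilon$ small in terms of $\tau$. ∎

### 4.2 Where the slope can vanish

**Lemma 4.2.** *There is $C_1$ such that, for all $p\in[p_c,\bar p]$ and $\nu\in(0,\nu_0)$, the equality $\mu=0$ implies $\nu\le C_1s$.*

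*Proof.* Put $\psi=\Lambda\varphi-s\varphi-2b\nu\chi$ and $f=\varphi^{2\sigma}$. Then $L\psi=-2\varphi$, and $\langle\psi,\varphi\rangle=-\mu M(\varphi)=0$. Pairing the first and third identities of (4.1) with $\psi$ gives
$$
\sigma\int f\psi\varphi=M(\varphi),\qquad b\nu\int r^{-\alpha}\psi\varphi=sM(\varphi). \tag{4.5}
$$

*Step 1: $\{r>0:\psi>0\}=(0,r_1)$ for some finite $r_1$.* The operator $L$ has only one negative eigenvalue. So its quadratic form cannot be negative on two functions with essentially disjoint supports.

If $J$ is a component of $\{\psi>0\}$, the form at $\psi1_J$ equals $-2\int_J\varphi\psi<0$. Hence $\{\psi>0\}$ is a single interval $(r_-,r_1)$. It is nonempty by (4.5).

Suppose $r_->0$. The function $z=\psi/\varphi$ satisfies
$$
(r^{N-1}\varphi^2z')'=2r^{N-1}\varphi^2(1-\sigma fz).
$$
We have $z\le0$ on $(0,r_-]$, and $\int\varphi^2(1-\sigma fz)=0$ by (4.5). So there is a first radius $r_0>r_-$ at which $\sigma fz=1$. Since $z'(r_-)\ge0$, the equation gives $z'(r_0)>0$.

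Put $c=z(r_0)=1/(\sigma f(r_0))$ and $w=\psi-c\varphi$. On $(0,r_0)$ we have $z<1/(\sigma f)<c$, so $w<0$ there. Also $w>0$ just beyond $r_0$. The function
$$
Lw=2\varphi(\sigma cf-1)
$$
is positive for $r<r_0$ and negative for $r>r_0$. Thus the form is negative on both $w1_{\{r<r_0\}}$ and $w_+$, a contradiction.

Hence $r_-=0$. Since $\langle\psi,\varphi\rangle=0$, the endpoint $r_1$ is finite.

*Step 2: a uniform bound on $f'$.* The function $y=-\varphi'/\varphi\ge0$ satisfies
$$
y'\ge y^2-\frac{N-1}ry-1 .
$$
If $y>2+2(N-1)/r$ at some radius, then $y'\ge y^2/4$ from there on. This would make $y$ infinite at a finite radius. So $y\le2+2(N-1)/r$ everywhere. By Lemma 4.1,
$$
|f'|=2\sigma yf\le C\alpha r^{-\alpha-1}
$$
with a uniform constant $C$.

*Step 3.* By Step 2, $g=Cr^{-\alpha}-f$ is nonincreasing. By Step 1 and (4.5),
$$
0\le\int\big(g-g(r_1)\big)\psi\varphi=\Big(\frac{Cs}{b\nu}-\frac1\sigma\Big)M(\varphi).
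$$
Thus $\nu\le C\sigma s/b$. ∎

### 4.3 The corrected virial

Let $\eta=\chi+\frac k2\varphi$, which is orthogonal to $\varphi$. Define
$$
Bu=\frac1{M(\varphi)}\Big[\Big(\int u\varphi\Big)\eta-\Big(\int u\eta\Big)\varphi\Big],\qquad D(u)=\langle E'(u),Bu\rangle .
$$
The operator $B$ is skew-adjoint on $L^2$, maps $H^{-1}$ to $H^1$, and satisfies $B\varphi=\eta$. In particular $D(u)=\langle S'(u),Bu\rangle$ and $D(\varphi)=0$. Along any $H^1$ solution,
$$
\frac d{dt}\operatorname{Im}\int\bar uBu=2D(u),\qquad \Big|\int\bar uBu\Big|\le CM(u). \tag{4.6}
$$

Introduce the phase-invariant functionals
$$
Z=\frac{2\sigma k}{p+1}P-G,\qquad F=Z+2D .
$$
Since $N\sigma-2=2\sigma s$ and $s=\mu+b\nu k$, we have
$$
Q=2S-M-\frac{2\sigma\mu}{p+1}P-b\nu Z .
$$
Subtract the same identity at $\varphi$, where $Q(\varphi)=0$. If $\mu\ge0$ and $u\in\mathcal K^+$, this gives
$$
Q(u)\le2\big(S(u)-S(\varphi)\big)-\big(M(u)-M(\varphi)\big)-b\nu\big(Z(u)-Z(\varphi)\big), \tag{4.7}
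$$
and equivalently
$$
Q(u)-2b\nu D(u)\le2\big(S(u)-S(\varphi)\big)-\big(M(u)-M(\varphi)\big)-b\nu\big(F(u)-F(\varphi)\big). \tag{4.8}
$$

The correction is chosen so that $\varphi$ is an exact critical point of $F$. Indeed $D'(\varphi)=L\eta$, so (4.1) gives
$$
F'(\varphi)=2\sigma k\varphi^p-2r^{-\alpha}\varphi+2L\eta=0. \tag{4.9}
$$

**Proposition 4.3.** *There are $p_2\in(p_c,\bar p]$, $\nu_1\in(0,\nu_0/2]$ and $C_0$ with the following property. Let $p\in[p_c,p_2]$ and $\nu\in[0,\nu_1]$. Then $k\ge k_0/2$, and every radial $u\in\mathcal K^+$ satisfies:*

*(i) $Z(u)-Z(\varphi)\ge-C_0$.*

*(ii) $F(u)-F(\varphi)\ge-C_0\big(M(u)-M(\varphi)\big)$, provided $0\le M(u)-M(\varphi)\le1$.*

The proof uses two standard facts about the free critical problem $(p,\nu)=(p_c,0)$. We mark its functionals with a subscript $0$.

**(W1)** Suppose $u_n$ is bounded in $H^1$, $M(u_n)\to M(R)$, $\limsup E_0(u_n)\le0$ and $\liminf P_0(u_n)>0$. Then, along a subsequence, $u_n(\cdot+x_n)\to e^{i\vartheta}R^\lambda$ in $H^1$ for some $x_n$, $\vartheta$ and $\lambda>0$.

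This is the compactness of optimizing sequences for the sharp Gagliardo–Nirenberg inequality; see [18, 20, 12].

**(W2)** If $v$ is radial and $\int vR=0$, then $\langle S_0''(R)v,v\rangle\ge0$. Equality holds only for $v\in\mathbb R\Lambda R$.

Nonnegativity is proved in [19]. In the equality case $\operatorname{Im}v=0$ and $Lv$ is a multiple of $R$. So $v$ is a multiple of $\Lambda R$, by (4.1).

*Proof of Proposition 4.3.* Take $(p,\nu)$ so close to $(p_c,0)$ that $k\ge k_0/2$ and $\nu\le\nu_0/2$.

For $u\in\mathcal K^+$ we have $S(u)<\frac\sigma{p+1}P(u)$. This means $T+M-\nu G<P$, so $\|u\|_{H^1}^2\le2P(u)$. By (4.4),
$$
Z(u)\ge cP(u)-C
$$
with uniform positive constants. This proves (i).

Also $|D(u)|\le C\|u\|_2\big(\|u\|_{H^1}+\|u\|_{p+1}^p\big)$. After changing the constants, we get
$$
F(u)\ge cP(u)-C\qquad\text{for }u\in\mathcal K^+\text{ with }M(u)\le M(\varphi)+1. \tag{4.10}
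$$

Suppose that no choice of $p_2,\nu_1,C_0$ gives (ii). Then there are $(p_n,\nu_n)\to(p_c,0)$ and radial $u_n\in\mathcal K_n^+$ with $M(u_n)\le M(\varphi_n)+1$ and
$$
0\le n\big(M(u_n)-M(\varphi_n)\big)<F_n(\varphi_n)-F_n(u_n). \tag{4.11}
$$
We pass to subsequences freely.

*Step 1: $u_n\to R$ up to phase.* By (4.10) and (4.11), $u_n$ is bounded in $H^1$ and $M(u_n)\to M(R)$. Boundedness gives $P_n(u_n)-P_0(u_n)\to0$ and $\nu_nG(u_n)\to0$. Since $u_n\in\mathcal K_n^+$,
$$
\limsup E_0(u_n)\le E_0(R)=0,\qquad \liminf P_0(u_n)\ge P_0(R).
$$
So (W1) applies. The $u_n$ are even, which forces $x_n\to0$. Thus $u_n\to e^{i\vartheta}R^\lambda$, and (4.11) gives $F_0(R^\lambda)\le F_0(R)$.

We have $E_0'(R^\lambda)=-\lambda^2R^\lambda$, so $D_0(R^\lambda)=0$ by skew-adjointness. The Pohozaev identity gives $\frac{2\sigma}{p+1}P_0(R)=M(R)$ at $p=p_c$. By (4.3),
$$
F_0(R^\lambda)=G(R)\Big(\frac\alpha2\lambda^2-\lambda^\alpha\Big). \tag{4.12}
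$$
This function has its unique minimum at $\lambda=1$. Hence $\lambda=1$.

Change the phase of $u_n$ so that $\int u_n\varphi_n>0$. Then
$$
u_n=\varphi_n+t_nv_n,\qquad 0<t_n\to0,\qquad\|v_n\|_{H^1}=1,\qquad \operatorname{Im}\int v_n\varphi_n=0,
$$
and $v_n\rightharpoonup v$ in $H^1$.

*Step 2: a uniform Taylor expansion.* Let $\tau=1/(2N)$, so that $p-1>2\tau$. We claim that, for $\|w\|_{H^1}\le1$,
$$
F_n(\varphi_n+w)-F_n(\varphi_n)=\mathcal F_n(w)+O\big(\|w\|_{H^1}^{2+\tau}\big) \tag{4.13}
$$
uniformly in $n$, and likewise for the limit problem. Here the $\mathcal F_n$ are uniformly bounded quadratic forms on $H^1$ that converge pointwise to $\mathcal F_0$.

There is no linear term, by (4.9). The only terms that need care are the integrals
$$
\int|\varphi+w|^{p-1}(\varphi+w)\,\zeta,\qquad\zeta\in\{\varphi,\eta\},
$$
which occur in $D$ multiplied by affine functions of $w$. Lemma 4.1 gives $|\zeta|\le C\varphi^{1-\tau}$. Expand the integrand to second order in $w$. Its remainder is bounded as follows.

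- Where $|w|\le\varphi/2$, it is at most $C\varphi^{p-3}|w|^3\varphi^{1-\tau}\le C|w|^{2+\tau}$.
- Where $|w|>\varphi/2$, it is at most $C(|w|^p+\varphi^{p-2}|w|^2)\varphi^{1-\tau}\le C|w|^{p+1-\tau}$.

Sobolev's inequality now gives the remainder in (4.13). The second-order coefficients are multiples of $\varphi_n^{p_n-2}\zeta_n$. They are uniformly bounded and converge almost everywhere. Dominated convergence proves the claim.

The same splitting gives a uniform second-order expansion of $P_n$, and hence of $S_n$.

*Step 3: contradiction.* By (4.11) and (4.13), $M(u_n)-M(\varphi_n)=O(t_n^2)$. So $\operatorname{Re}\int v_n\varphi_n\to0$, and therefore $\int vR=0$.

Since $S_n(u_n)<S_n(\varphi_n)$,
$$
0\ge\lim\,\langle S_n''(\varphi_n)v_n,v_n\rangle=\big(1-\|v\|_{H^1}^2\big)+\langle S_0''(R)v,v\rangle .
$$
Here the potential terms converge by Lemma 4.1 and Rellich's theorem. Both terms on the right are nonnegative, so both vanish. By (W2), $v_n\to v=c\Lambda R$ strongly in $H^1$, with $c$ real and nonzero.

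By (4.12) and (4.13),
$$
\frac{F_n(u_n)-F_n(\varphi_n)}{t_n^2}\longrightarrow c^2\mathcal F_0(\Lambda R)=\frac{c^2}2\alpha(2-\alpha)G(R)>0 .
$$
This contradicts (4.11). ∎

### 4.4 Proof of Theorem 3

Decrease $\nu_1$ so that $b\nu_1C_0\le1$. Choose $p_1\in(p_c,p_2]$ so that
$$
s<\min\{\nu_1/C_1,\ b\nu_1k_0/2\}\qquad\text{for }p_c<p<p_1 .
$$
Fix such a $p$. At $\nu=\nu_1$ we have $\mu=s-b\nu_1k<0$. By Lemma 4.2, $\mu$ has no zero in $[\nu_1,\nu_0)$, so it is negative on that whole interval. On the other hand, $\mu\to s>0$ as $\nu\to0$.

By (4.2), the set $\Omega=\{\omega>\omega_0:m'(\omega)\le0\}$ is therefore nonempty and has a least element $\omega_*>\omega_0$. Every $\omega\in\Omega$ has $\mu\ge0$ and $\nu<\nu_1$.

*Blow-up for $\omega\in\Omega$.* Rescale to frequency $1$. Let $u_0\in\Sigma\cap\mathcal K^+$ be radial with $M(u_0)\ge M(\varphi)$. Put $\varepsilon_0=S(\varphi)-S(u_0)>0$. The solution stays radial and stays in $\mathcal K^+$.

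If $M(u_0)\ge M(\varphi)+1$, then (2.1), (4.7) and Proposition 4.3(i) give
$$
\frac{d^2}{dt^2}\|xu\|_2^2\le-16\varepsilon_0 .
$$
Otherwise (2.1), (4.6), (4.8) and Proposition 4.3(ii) give
$$
\frac d{dt}\Big(\frac d{dt}\|xu\|_2^2-8b\nu\operatorname{Im}\int\bar uBu\Big)=8\big(Q(u)-2b\nu D(u)\big)\le-16\varepsilon_0 .
$$
The correction term is bounded, by (4.6). So in both cases
$$
0\le\|xu(t)\|_2^2\le C+C|t|-8\varepsilon_0t^2 ,
$$
and the lifespan is bounded.

*The set $\Omega$ equals $[\omega_*,\infty)$.* Otherwise there are $\omega_1<\omega_2$ with $m'(\omega_1)=0$ and $m'>0$ on $(\omega_1,\omega_2]$. By (2.3) and the monotonicity of $P(\phi_\omega)$, we have $\phi_{\omega_2}\in\Sigma\cap\mathcal K^+_{\omega_1}$. This function is radial and has mass larger than $m(\omega_1)$. By the previous step, $e^{i\omega_2t}\phi_{\omega_2}$ blows up, which is absurd. This proves (b).

*Stability for $\omega<\omega_*$.* Here $m'(\omega)>0$. By Section 4.1 and the positivity of $\phi_\omega$, the operator $S_\omega''(\phi_\omega)$ has one negative eigenvalue and kernel $\mathbb Ri\phi_\omega$. The rest of its spectrum is positive and bounded away from zero. Stability follows from [9]. ∎

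**Remark.** Theorem 3 always includes frequencies at which (1.2) fails. At $\omega_*$, the function $\psi$ of Lemma 4.2 satisfies $L\psi=-2\varphi$ and $\langle L\psi,\psi\rangle=0$. The form of $L$ is nondegenerate with index one, so it is positive on $\varphi^\perp\setminus\mathbb R\psi$. The function $\Lambda\varphi$ lies in this set, because $L\Lambda\varphi$ is unbounded at the origin by (4.1). Hence
$$
\partial_\lambda^2S(\varphi^\lambda)|_{\lambda=1}=\langle L\Lambda\varphi,\Lambda\varphi\rangle>0
$$
at $\omega_*$, and by continuity at nearby frequencies.

## 5. Proof of Proposition 4

Let $N=3$ and $V=e^{-|x|^2}$. For $p=7/3$ and $\gamma=0$, the radial ground states are $R_\omega=\omega^{3/4}R(\sqrt\omega\,\cdot)$. They all have the same mass. The function
$$
\Gamma(\omega)=\int VR_\omega^2=\int e^{-|x|^2/\omega}R^2
$$
is positive, strictly increasing and bounded, and it is $O(\omega^{3/2})$ as $\omega\to0$. So it is not concave near $0$, and it is not convex on any half-line. Choose $\omega_1<\omega_2$ with
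$$
\Gamma''(\omega_1)>0>\Gamma''(\omega_2).
$$

Let $\omega\in[\omega_1,\omega_2]$, and let $(p,\gamma)$ be near $(7/3,0)$ with $\gamma>0$. By rearrangement and radial compactness, minimizers of (2.2) exist, and they are positive and radial up to phase. The corresponding ground states converge to $R_\omega$ as $(p,\gamma)\to(7/3,0)$, uniformly in $\omega$.

By radial nondegeneracy of $R_\omega$, they coincide with the branch given by the implicit function theorem. This branch is $C^2$ in $(\omega,\gamma)$, since $p>2$. The variational facts of Section 2 apply to it.

We have $\partial_\omega d=m/2$ and $\partial_\gamma d=-G(\phi_\omega)/2$. At $p=7/3$ this gives
$$
m'(\omega)=-\gamma\Gamma''(\omega)+o(\gamma).
$$
Fix a small $\gamma>0$, and then fix $p>7/3$ close to $7/3$. Then $m'(\omega_1)<0<m'(\omega_2)$.

Let $\omega_3$ be the smallest minimum point of $m$ on $[\omega_1,\omega_2]$. It is an interior point. By (2.3), $\phi_{\omega_3}\in\mathcal K^-_{\omega_2}$. This set is open. By the mean value theorem, we can therefore choose $\omega<\omega_3$ with $m'(\omega)<0$ and $\phi_\omega\in\mathcal K^-_{\omega_2}$.

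This wave is unstable by [9], applied in the radial class. All solutions starting near it lie in $\mathcal K^-_{\omega_2}$, so they are global. ∎
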